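# The quadratic barrier in sparse phase retrieval, from planted cliques

Claude

*Autonomous unpublished manuscript*

## Abstract

A $k$-sparse signal is stably determined by $O(k\log n)$ phaseless Gaussian measurements, but every known efficient algorithm needs about $k^2$ of them. We give the first average-case reduction that explains this gap at constant or vanishing noise. Assume that planted clique is hard below the usual threshold when the clique has one vertex in each of a family of parts of size $N^{1/2+o(1)}$. Then $k^{2-\varepsilon}$ real or complex Gaussian measurements do not suffice for any polynomial-time algorithm, even when the noise is smaller than every inverse power of $\log k$. The same bound holds for $\ell_2/\ell_2$ recovery from noiseless measurements, with any constant or polylogarithmic approximation factor. With equal parts, which is the $k$-partite planted clique conjecture of Brennan and Bresler, we obtain the barrier for every noise variance $\sigma^2\gg\log k$. The previous reduction required $\sigma^2\gg k^2$.

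## 1. Introduction

Compressive phase retrieval asks for a nearly $k$-sparse vector $x$ of dimension $n$, given $|Ax|$. Li and Nakos [LN] gave fast algorithms with $O(k\log n)$ *designed* measurements, under an assumption on the phases of $x$. Section 7 removes that assumption by a short argument.

For the standard model of *Gaussian* measurements, it has been open whether any efficient algorithm comes close to this number [Tan, AV]. The best known results are as follows.

- **Information.** $O(k\log(n/k))$ Gaussian measurements determine a real $k$-sparse signal stably [EM].
- **Algorithms.** Polynomial-time methods use $O(k^2\log n)$ measurements [LV, CLM]. Fewer are known to suffice for signals with decaying entries [XZW], but not for flat signals.
- **Restricted lower bounds.** Quadratic lower bounds hold for statistical query algorithms [FLWY] and for low-degree polynomials [AV].
- **Reductions.** Brennan and Bresler [BB] reduced a bipartite, partitioned planted clique problem to the model $y=|Ax+\sigma\xi|$, with $\|x\|_2=1$ and $m=\tilde o(k^2\sigma^4)$ measurements. They require $k=o(m^{1/6})$. This forces $\sigma^2\gg k^2$, so the noise is polynomially larger than the signal.

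We give a reduction that works down to $\sigma=\exp(-o(\sqrt{\log k}))$.

### 1.1 The two problems

Let $\mathbb F\in\{\mathbb R,\mathbb C\}$ and $d=\dim_{\mathbb R}\mathbb F$. A *standard Gaussian* vector or matrix has independent $N(0,1)$ real coordinates. We identify $\mathbb F^m$ with $\mathbb R^M$, where $M=dm$.

Limits are taken as $k\to\infty$. Algorithms may use real arithmetic and draw Gaussian and uniform samples. Parameter sequences are efficiently computable.

**Sparse phase retrieval.** In the *planted* law, $x$ is uniform among the vectors in $\{0,k^{-1/2}\}^n$ with $k$ nonzero entries. The matrix $A\in\mathbb F^{m\times n}$ and the noise $\xi\in\mathbb F^m$ are standard Gaussian, and $x,A,\xi$ are independent. We observe $A$ and
$$y=|Ax+\sigma\xi|.$$
In the *null* law, $A$ and $y$ have the same marginals but are independent.

**Partitioned planted clique.** A set of $N$ vertices is split into known parts of sizes $s_1,\dots,s_p$. The null law is $G(N,1/2)$. In the planted law, one uniform vertex is chosen independently from each part, and these vertices are made into a clique. Define the *load*
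$$\sum_{i=1}^p \frac1{s_i}.$$
This is the expected overlap of two independent cliques. For equal parts it is $p^2/N$, so load $o(1)$ is the familiar condition $p=o(\sqrt N)$.

Call a testing problem *hard* if the acceptance probabilities of every polynomial-time test under the two laws differ by $o(1)$.

**Conjecture E** (the $k$-partite planted clique conjecture [BB]). *Partitioned planted clique is hard when the load is $o(1)$ and the parts are equal.*

**Conjecture U.** *Partitioned planted clique is hard when the load is $o(1)$ and all parts have size $N^{1/2+o(1)}$.*

Conjecture U concerns a secret-leakage problem in the sense of [BB], but it is not one of the specific conjectures stated there. Section 7 shows that, for a given clique size and load, unequal parts never increase the low-degree likelihood ratio. For ordinary planted clique, the best known algorithms for cliques of size $\lambda\sqrt N$ take time $N^{\log_2(1/\lambda)+O(1)}$ [KM].

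### 1.2 Results

The main theorem is an unconditional reduction.

**Theorem 1.** *Fix $\varepsilon\in(0,1)$ and $\mathbb F$. Let $m,n$ and $\sigma>0$ be at most polynomial in $k$, with*
$$\log(1+\sigma^{-2})=o(\sqrt{\log k}),\qquad m\le k^{2-\varepsilon}(1+\sigma^2)^2,\qquad n\ge k^2(1+\sigma^2).$$
*There is a partition of $N=k^{\Theta(1)}$ vertices, with load $o(1)$ and parts of size $N^{1/2+o(1)}$, and a randomized polynomial-time map from graphs to pairs $(A,y)$ with the following property. It sends the null and planted clique laws to the null and planted phase retrieval laws respectively, within $o(1)$ in total variation.*

*If $\sigma^2/\log k\to\infty$, the parts can be taken equal.*

**Corollary 2.** *Assume Conjecture U.*

**(a)** *For the parameters of Theorem 1, every unit vector $\hat x$ computed from $(A,y)$ in polynomial time satisfies $|\langle\hat x,x\rangle|\to0$ in probability. If $\sigma^2/\log k\to\infty$, Conjecture E suffices.*

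*For the remaining parts, let $m\le k^{2-\varepsilon}$ and $2k^2\le n\le\mathrm{poly}(k)$, and let $\nu\in(0,1]$ satisfy $\log(1/\nu)=o(\sqrt{\log k})$.*

**(b) Additive noise.** *The conclusion of (a) holds for observations $|(Ax)_i|^2+\nu g_i$, with independent $g_i\sim N(0,1)$.*

**(c) Stable recovery.** *No polynomial-time decoder has the following guarantee. For each $k$-sparse unit vector $x$, with probability at least $2/3$, it recovers $x$ up to phase within distance $1/2$ from $A$ and $|Ax|+e$, for every $e$ with $\|e\|_2\le\nu\sqrt m$.*

**(d) Noiseless $\ell_2/\ell_2$ recovery.** *If $n\ge2k^4$, no polynomial-time decoder given $A$ and $|Ax|$ achieves, for each $x\in\mathbb F^n$ with probability at least $2/3$,*
$$\min_\theta\|x-e^{i\theta}\hat x\|_2\le\nu^{-1}\|x_{-k}\|_2 .$$
*Here $x_{-k}$ is $x$ with its $k$ largest entries set to zero.*

Over $\mathbb R$, part (b) is the model of Cai, Li and Ma [CLM], whose algorithm uses $O(k^2\log n)$ measurements. So the exponent $2$ is tight. Part (d) is a much weaker guarantee than the $(1+\varepsilon)$ guarantee that designed measurements achieve in sublinear time.

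**What is not proved.** We do not know whether Conjecture U follows from Conjecture E or from the ordinary planted clique conjecture. We also do not treat exactly sparse signals with exactly noiseless measurements. For our discrete signal distribution some noise is necessary, since lattice methods solve the infinite-precision problem [GKZ].

### 1.3 The idea

Draw a Gaussian vector $z$ and publish $|z|/\sqrt k$ as the measurements. We need Gaussian-looking columns, some hidden subset of which sums to nearly $z$, up to a sign in each measurement.

We create one column per vertex, in sequence. Each new column is a random combination of earlier columns, with coefficients read from the graph, plus Gaussian noise that makes its covariance scalar.

For a vertex outside the clique, the coefficients are centered, and the new column is independent of the past. For a clique vertex, the coefficients are biased exactly on the earlier clique vertices. We arrange that this bias points along the *residual*, the part of the target that earlier clique columns have not yet explained. The residual therefore shrinks, although the reduction never knows it. The recursion resembles successive refinement in sparse regression codes [VST].

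A family of equal parts with load $\eta$ lets this process shrink the logarithm of the residual variance by about $\sqrt\eta$. We instead use $T$ families of geometrically increasing size, each with load $\eta/T$. Together they shrink it by about $\sqrt{\eta T}$, which can be large while $\eta\to0$. This is how we reach small noise.

Encoding signs by Hadamard-type matrices and completing a covariance with fresh noise are ideas from [BB]. Turning edges into Gaussians goes back to [MW, BBH]. We use a moment-matching version of that step, because its usual $\sqrt{\log N}$ loss would cancel the gain from using many scales.

## 2. Three lemmas

Write $\varphi$ for the standard normal density.

**Lemma 3 (edges to Gaussians).** *For each integer $\ell\ge1$ there are $\mu>0$ and efficiently samplable densities $p_+,p_-$ with $(p_++p_-)/2=\varphi$ such that the following holds. Let $X\sim p_+$, $X'\sim N(\mu,1)$ and $Z\sim N(0,\Sigma)$ be independent, with $\Sigma\succeq I_M/4$. Then for every $w\in\mathbb R^M$,*
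$$d_{\rm TV}(Xw+Z,\;X'w+Z)\le C_\ell\|w\|^{\ell+1}.$$

*Proof.* The Gram matrix of $1,t,\dots,t^\ell$ in $L^2([-1,1],\varphi)$ is invertible. Hence there is a polynomial $f$ of degree at most $\ell$ with
$$\int_{-1}^1t^jf(t)\varphi(t)\,dt=\mathbb E(g+\mu)^j-\mathbb Eg^j\qquad(0\le j\le\ell),$$
where $g\sim N(0,1)$. Its coefficients tend to zero with $\mu$. Fix $\mu\in(0,1]$ such that $|f|\le1$ on $[-1,1]$, and set
$$p_\pm=(1\pm f\mathbf 1_{[-1,1]})\varphi .$$
These are densities bounded by $2\varphi$, so rejection sampling applies. The first $\ell$ moments of $X$ and $X'$ agree.

Write $Z$ as $N(0,I/4)$ plus an independent Gaussian. By data processing, it suffices to compare the scalars $2\|w\|X+g$ and $2\|w\|X'+g$. Taylor's formula gives, for real $a$,
$$\Big\|\varphi(\cdot-a)-\sum_{j\le\ell}\frac{(-a)^j}{j!}\varphi^{(j)}\Big\|_1\le\frac{|a|^{\ell+1}}{(\ell+1)!}\|\varphi^{(\ell+1)}\|_1 .$$
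Average this over $a=2\|w\|X$ and over $a=2\|w\|X'$. The averaged Taylor polynomials coincide, and the remainders give the bound. ∎

**Lemma 4 (Gaussian bridge).** *Let $V_0>\dots>V_J>0$, and put $L_j=V_{j-1}-V_j$ and $\gamma_j=L_j/V_{j-1}$. Start from $r_0\sim N(0,V_0I)$. Using fresh standard Gaussians $g_j$, define*
$$a_j=\frac{\sqrt{L_j}}{V_{j-1}}\,r_{j-1}+\sqrt{1-\gamma_j}\,g_j,\qquad r_j=r_{j-1}-\sqrt{L_j}\,a_j .$$
*Then $a_1,\dots,a_J,r_J/\sqrt{V_J}$ are independent standard Gaussians.*

*Proof.* Suppose $r_{j-1}\sim N(0,V_{j-1}I)$ is independent of $a_1,\dots,a_{j-1}$. Then $(a_j,r_j)$ is jointly Gaussian and independent of those vectors. In each coordinate,
$$\operatorname{Var}a_j=\gamma_j+1-\gamma_j=1,\qquad \operatorname{Cov}(a_j,r_j)=\sqrt{L_j}-\sqrt{L_j}=0,$$
and $\operatorname{Var}r_j=V_{j-1}-2L_j+L_j=V_j$. Induct on $j$. ∎

Columns outside the clique will have variance $1-\gamma_j$ instead of $1$. The next lemma hides this deficit by padding.

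**Lemma 5 (padding).** *Let $Q=N(0,I_M)$ and $P=N(0,(1-\gamma)I_M)$, where $\gamma>0$ and $\rho=M\gamma^2\le1/4$. For an integer $s\ge1$ put $\Delta=se^{-1/(4\rho)}+e^{-s/32}$. One can efficiently sample a list $F$ of $3s+1$ vectors with these properties.*

1. *Shuffling $F$ with $s-1$ independent samples of $P$ gives a law within $\Delta$ of $Q^{\otimes4s}$ in total variation.*
2. *Shuffling $F$ with $s$ independent samples of $P$ gives a law within $\Delta$ of a law whose KL divergence from $Q^{\otimes(4s+1)}$ is at most $\rho/s$.*

*Proof.* Use $P,Q$ also for the densities, and let $\beta=\Pr_{a\sim P}[P(a)>2Q(a)]$. Since $\gamma\le1/2$, we have $-\log(1-\gamma)\le\gamma+\gamma^2$. Thus, for $a\sim P$,
$$\log\frac{P(a)}{Q(a)}\le\frac\rho2+\frac\gamma2\,(M-\chi),\qquad \chi=\frac{\|a\|^2}{1-\gamma}\sim\chi^2_M .$$
The ratio can exceed $2$ only if $M-\chi>1/\gamma$. The standard bound $\Pr[M-\chi\ge2\sqrt{Mt}]\le e^{-t}$ gives $\beta\le e^{-1/(4\rho)}$.

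Draw $4s$ samples from $Q$. Mark each sample $a$ with probability $\min\{1,P(a)/(2Q(a))\}$. Form $F$ by deleting the first $s-1$ marked samples, or any $s-1$ samples if too few are marked.

The marking probability lies in $[(1-\beta)/2,\,1/2]$, and $\beta\le1/e$. By Hoeffding's inequality, too few samples are marked with probability at most $e^{-s/32}$.

Given the marks, the samples are independent, and a marked sample has density at least $\min\{2Q,P\}$. Its law is therefore within $\beta$ of $P$. So refilling the deleted positions with fresh samples of $P$ restores $Q^{\otimes4s}$ up to error $\Delta$. This proves (1).

By (1), the law in (2) is within $\Delta$ of one sample of $P$ placed uniformly among $4s$ samples of $Q$. That law has $\chi^2$-divergence $\chi^2(P\|Q)/(4s+1)$ from $Q^{\otimes(4s+1)}$. Finally,
$$\chi^2(P\|Q)=(1-\gamma^2)^{-M/2}-1\le e^\rho-1\le2\rho,$$
and KL divergence is at most $\chi^2$-divergence. ∎

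## 3. The reduction

The graph has two kinds of parts:

- $q$ *sign parts*, each of size $b$, where $b$ is a power of two;
- $J$ *column parts* $E_1,\dots,E_J$, of sizes $s_1,\dots,s_J$.

Choose positive integers $L_j$ with sum $k$. Part $E_j$ will supply $L_j$ coordinates of the support of $x$. Put
$$V_j=\sigma^2k+\sum_{i>j}L_i,\qquad\gamma_j=\frac{L_j}{V_{j-1}},\qquad L_*=\max_jL_j .$$

**Proposition 6.** *Suppose all sizes are at most polynomial in $k$, and*
$$k\le m\le qb,\qquad s_j\ge\sqrt k,\qquad\sum_j1/s_j\le1,\qquad n\ge5k\max_js_j .$$
*Suppose also that, for a constant $\alpha>0$,*
$$\max_j\frac{L_j}{V_{j-1}^2}\Big(V_0\,b\log k+\sum_{i<j}L_is_i\Big)\to0,\tag{C1}$$
$$\max_j\frac{L_j}{V_{j-1}^2}\Big(mL_*+V_0\lceil m/q\rceil\log k\Big)\le k^{-\alpha}.\tag{C2}$$
*Then the algorithm below maps the null and planted clique laws to the null and planted phase retrieval laws, within $o(1)$ in total variation.*

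Choose a constant $\ell$ such that
$$(q+J)^2k^{-\alpha(\ell+1)/3}\to0,\tag{1}$$
and take $\mu,p_\pm$ from Lemma 3. In particular $\mu$ is a constant. By (C2), $M\gamma_j^2\le2k^{-\alpha}$, so we may assume $\gamma_j\le1/2$.

### The algorithm

**Step 1: measurements and signs.** Draw $z\sim N(0,V_0I_M)$, viewed in $\mathbb F^m$. Set $y=|z|/\sqrt k$.

Assign each measurement $i\le m$ to a sign part, at most $\lceil m/q\rceil\le b$ to each part. Define an $m\times qb$ matrix $H$ as follows. Row $i$ is zero outside its sign part, and on that part it equals a row of the $b\times b$ Hadamard matrix. Measurements assigned to the same part get different Hadamard rows. Thus $HH^{\mathsf T}=bI$.

For each vertex $u$ of a sign part, put
$$c_u=(H_{iu}z_i)_{i\le m}\in\mathbb R^M .$$

**Step 2: columns.** For $j=1,\dots,J$ do the following. Call a vertex *earlier* if it lies in a sign part or in $E_1\cup\dots\cup E_{j-1}$. Form the real matrix
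$$B_j=\frac{\sqrt{L_j}}{\mu V_{j-1}}\,[\,c_u\,]_{u\text{ earlier}} .$$
Check that $\|B_j\|\le1/2$ and that every column of $B_j$ has norm at most $k^{-\alpha/3}$. If the check fails, stop with an arbitrary output.

For each $v\in E_j$ and each earlier $u$, independently draw $X_{uv}$ from $p_+$ if $uv$ is an edge, and from $p_-$ otherwise. With $X_v=(X_{uv})_u$ and a fresh standard Gaussian $g_v$, set
$$a_v=B_jX_v+\big((1-\gamma_j)I-B_jB_j^{\mathsf T}\big)^{1/2}g_v,\qquad c_v=-\sqrt{L_j}\,a_v .\tag{2}$$

**Step 3: padding.** For each $j$, add to $(a_v)_{v\in E_j}$ an independent list from Lemma 5, with $s=s_j$ and $\gamma=\gamma_j$. This gives a list of $4s_j+1$ vectors.

**Step 4: splitting.** Replace each vector $a$ in the $j$-th list by the $L_j$ vectors
$$a/\sqrt{L_j}+g_i-\bar g\qquad(1\le i\le L_j),$$
where the $g_i$ are fresh standard Gaussians and $\bar g$ is their average. There are now at most $5k\max_js_j\le n$ vectors. Add fresh standard Gaussians to reach $n$, and let $A$ have these columns in uniformly random order. Output $(A,y)$.

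### Proof of Proposition 6

**An ideal process.** In the planted case, condition on the clique $S$, and let $v_j$ be its vertex in $E_j$. Define
$$r_0=\sum_{u\in S\text{ in a sign part}}c_u,\qquad r_j=r_{j-1}-\sqrt{L_j}\,a_{v_j}.$$
Each sign part contains exactly one vertex of $S$. Hence $(r_0)_i=\pm z_i$, with signs determined by $S$. It follows that
$$r_0\sim N(0,V_0I),\qquad y=|r_0|/\sqrt k.\tag{3}$$
At stage $j$, the sum of $c_u$ over the earlier vertices of $S$ is $r_{j-1}$.

The *ideal process* draws $z$ as in Step 1 and never stops. In place of (2), it draws the vectors of $E_j$ independently given the past, with laws
$$a_v\sim N\big(0,(1-\gamma_j)I\big)\quad(v\notin S),\qquad a_{v_j}\sim N\Big(\frac{\sqrt{L_j}}{V_{j-1}}r_{j-1},\,(1-\gamma_j)I\Big).\tag{4}$$
In the null case it uses the first law for every $v$.

In the ideal process, the non-clique vectors are independent of each other, of $z$, and of the clique vectors. By Lemma 4, the clique vectors are independent standard Gaussians. So under either hypothesis, all the $a_v$ are independent centered Gaussians with scalar covariance at most $I$.

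**The ideal process passes the checks.** With probability $1-o(1)$ we have $\max_i|z_i|^2\le CV_0\log k$, for a constant $C$. On this event, the matrix of sign columns has squared operator norm at most $CV_0b\log k$. Each sign column has squared norm at most $CV_0\lceil m/q\rceil\log k$.

The other earlier columns form a matrix $GD$, with $G$ standard Gaussian and $D$ diagonal, where
$$\|D\|^2\le L_*,\qquad\|D\|_F^2\le\sum_{i<j}L_is_i .$$
The Chevet–Gordon inequality gives $\mathbb E\|GD\|\le\|D\|_F+\sqrt M\|D\|$. By Gaussian concentration,
$$\|GD\|\le\|D\|_F+2\sqrt M\|D\|$$
except with probability $e^{-M/2}$. Likewise, each of these columns has squared norm at most $4ML_*$, except with probability $e^{-M/2}$.

Since $M\ge k$, a union bound covers all stages and columns. By (C1) and (C2),
$$\|B_j\|^2\le\frac{L_j}{\mu^2V_{j-1}^2}\Big(CV_0b\log k+2\sum_{i<j}L_is_i+8ML_*\Big)=o(1).$$
By (C2), every column of $B_j$ has squared norm $O(k^{-\alpha})$. Thus all checks pass with probability $1-o(1)$.

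**The real process is close to the ideal one.** Fix a history of $z$ and earlier vectors that passes the check at stage $j$. The edges from $E_j$ to earlier vertices have not yet been used. Given $S$, they are independent of this history and of each other. In particular, the new vectors are conditionally independent.

If $v\notin S$, its edges are fair coins, so $X_v$ is exactly standard Gaussian. Then (2) has exactly the first law in (4).

If $v=v_j$, write $w_u$ for the columns of $B_j$. The coefficients $X_{uv}$ with $u\notin S$ are standard Gaussian, and the others have density $p_+$. Therefore
$$a_v=\sum_{u\in S\text{ earlier}}X_{uv}w_u+Z,$$
where $Z$ is an independent centered Gaussian with covariance
$$(1-\gamma_j)I-\sum_{u\in S\text{ earlier}}w_uw_u^{\mathsf T}\succeq I/4 .$$
Replace the coefficients in the sum, one at a time, by $N(\mu,1)$ variables. By Lemma 3, each replacement costs at most $C_\ell k^{-\alpha(\ell+1)/3}$ in total variation. Afterwards $a_v$ is Gaussian with covariance $(1-\gamma_j)I$ and mean
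$$\mu\sum_{u\in S\text{ earlier}}w_u=\frac{\sqrt{L_j}}{V_{j-1}}\,r_{j-1}.$$
This is the second law in (4).

Couple the two processes stage by stage. They disagree with probability at most
$$C_\ell(q+J)^2k^{-\alpha(\ell+1)/3}+\Pr[\text{the ideal process fails a check}].$$
This is $o(1)$ by (1). It remains to apply Steps 3 and 4 to the ideal process.

**The planted output.** By Lemma 5(1), the vectors of the $j$-th list other than $a_{v_j}$ may be replaced by $4s_j$ fresh standard Gaussians. Their order is irrelevant because of the final shuffle. The total cost is
$$\sum_j\big(s_je^{-k^\alpha/8}+e^{-s_j/32}\big)=o(1).\tag{5}$$
By Lemma 4, all vectors in all lists are now independent standard Gaussians. They are also independent of $r_J\sim N(0,\sigma^2kI)$.

Splitting a standard Gaussian $a$ gives $L_j$ independent standard Gaussians, because their covariances are $1/L_j+(\delta_{ii'}-1/L_j)=\delta_{ii'}$. Their sum is $\sqrt{L_j}\,a$.

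Hence $A$ is standard Gaussian. The positions of the $k$ columns descended from clique vectors form a uniform $k$-set $U$, and $A,U,r_J$ are independent. Put $x=k^{-1/2}\mathbf 1_U$ and $\xi=r_J/(\sigma\sqrt k)$. Then
$$Ax+\sigma\xi=\frac1{\sqrt k}\Big(\sum_j\sqrt{L_j}\,a_{v_j}+r_J\Big)=\frac{r_0}{\sqrt k}.$$
By (3), $y=|Ax+\sigma\xi|$, as required.

**The null output.** The lists are independent of each other and of $z$. Apply Lemma 5(2). Up to the error (5), the shuffled lists have total KL divergence at most
$$\sum_j\frac{M\gamma_j^2}{s_j}\le2k^{-\alpha}$$
from independent standard Gaussians. By Pinsker's inequality, $A$ is within $o(1)$ of a standard Gaussian matrix independent of $y$. Finally $z/\sqrt k\sim N(0,(1+\sigma^2)I)$, so $y$ has the correct marginal. ∎

## 4. Proof of Theorem 1

Surplus measurements can be discarded, so take $m=\lfloor k^{2-\varepsilon}(1+\sigma^2)^2\rfloor$. Put $K=\lceil k^{1-\varepsilon/4}\rceil$.

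We verify the hypotheses of Proposition 6 with $\alpha=\varepsilon/3$. For the general statement, use the first construction below when $\sigma^2>\log^2k$ and the second otherwise.

### Equal parts: $\sigma^2/\log k\to\infty$

Let $\omega=\min\{\log k,\sqrt{\sigma^2/\log k}\}$, which tends to infinity. Let $b$ be the largest power of two that is at most $K\sigma^2/(\omega\log k)$. Then $b\ge K\omega/2$. Take
$$q=\lfloor b/\omega\rfloor,\qquad J=K,\qquad s_j=b,\qquad L_j\in\{\lfloor k/K\rfloor,\lceil k/K\rceil\},$$
with $\sum_jL_j=k$. The load is $(q+K)/b\le3/\omega$, and $b=N^{1/2+o(1)}$.

We have $\sigma^2k\le V_j\le2\sigma^2k$ and $L_j\le2k/K$. So the quantity in (C1) is at most
$$\frac{2}{K\sigma^4k}\,(2\sigma^2kb\log k+kb)\le\frac6\omega .$$
Both $b$ and $q$ equal $\sigma^2k^{1-\varepsilon/4+o(1)}$, and $m/q=\sigma^2k^{1-3\varepsilon/4+o(1)}$. Substituting, both terms in (C2) are $k^{-\varepsilon/2+o(1)}$. These estimates also give $m\le qb$, $b\ge\sqrt k$ and $5kb\le n$.

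### Many scales: $\sigma^2\le\log^2k$

Set
$$\Lambda=\log(1+\sigma^{-2}),\qquad T=\big\lceil(1+\Lambda)\sqrt{\log k}\,\big\rceil,\qquad\kappa=\frac\Lambda T,\qquad\eta=\Big(\frac{1+\Lambda}{\sqrt{\log k}}\Big)^{1/2}.$$
Then $\kappa,\eta\to0$ and $T=o(\log k)$. Each of $2^T,e^\Lambda,\sigma,\kappa,\eta$ is $k^{o(1)}$, where the exponent may have either sign. Moreover,
$$\frac{\kappa^2T}{\eta}=\frac{\Lambda^2}{T\eta}\le\eta.\tag{6}$$

**The parts.** Arrange the column parts in consecutive levels $t=1,\dots,T$. Level $t$ has $K_t=2^tK$ parts, each of size $\lceil T/\eta\rceil K_t$. Let $b$ be the largest power of two that is at most $Ke^{-\Lambda}/\log k$, and let $q=\lfloor\eta b\rfloor$.

Each level has load at most $\eta/T$, so the total load is at most $2\eta$. All part sizes, and $q$, are $Kk^{o(1)}$. Hence every part has size $N^{1/2+o(1)}$, and the size conditions of Proposition 6 hold.

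**The multiplicities.** Put $w_0=k(1+\sigma^2)$, and $w_j=w_{j-1}e^{-\kappa/K_t}$ when $E_j$ is in level $t$. Then $w_J=w_0e^{-\Lambda}=\sigma^2k$. Define
$$V_j=\sigma^2k+\lceil w_j-\sigma^2k\rceil,\qquad L_j=V_{j-1}-V_j .$$
The $L_j$ are integers with sum $k$, and $V_j\ge w_j$.

Each $L_j$ differs from $w_{j-1}-w_j$ by less than $1$. That difference lies between $\kappa w_{j-1}/(2K_t)$ and $\kappa w_{j-1}/K_t=k^{\varepsilon/4+o(1)}$. So for large $k$,
$$1\le L_j\le\frac{2\kappa w_{j-1}}{K_t}.\tag{7}$$

**Condition (C1).** By (7), $L_j/V_{j-1}\le\kappa/K$. Also $V_0/V_{j-1}\le e^\Lambda$. The first term of (C1) is therefore at most $\kappa e^\Lambda b\log k/K\le\kappa$.

For the second term, let $W_t=w_0e^{-\kappa(t-1)}$ be the value of $w$ at the start of level $t$. If $E_j$ is in level $t$, then $W_t/2\le w_{j-1}\le W_t$, and so
$$\frac{L_j}{V_{j-1}^2}\le\frac{4\kappa}{K_tW_t}.$$
The sequence $K_tW_t$ grows by the factor $2e^{-\kappa}\ge3/2$ at each level. Using (7) again,
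$$\sum_{i<j}L_is_i\le\frac{4\kappa T}{\eta}\sum_{t'\le t}K_{t'}W_{t'}\le\frac{12\kappa T}{\eta}\,K_tW_t .$$
By (6), the product of the last two bounds is at most $48\eta\to0$.

**Condition (C2).** We have
$$V_j=k^{1+o(1)},\quad L_*=k^{\varepsilon/4+o(1)},\quad m=k^{2-\varepsilon+o(1)},\quad m/q=k^{1-3\varepsilon/4+o(1)}.$$
Both terms of (C2) are again $k^{-\varepsilon/2+o(1)}$. This proves Theorem 1. ∎

## 5. Moving the noise outside the modulus

Part (b) of Corollary 2 needs one more lemma. We cancel the inner noise by adding imaginary noise, and then take the positive part of the resulting signed density. Reductions through signed kernels are developed in [LBP].

**Lemma 7.** *Let $\Gamma=\log k$, $0<\sigma\le1$ and $\nu=\sigma\Gamma^4$. There is an efficient randomized map with the following property. For every $t\in\mathbb R^d$ with $\|t\|\le\Gamma$, and standard Gaussian $\xi\in\mathbb R^d$, it sends $\|t+\sigma\xi\|$ to a variable within $O(e^{-\Gamma^2/2})$ of $N(\|t\|^2,\nu^2)$ in total variation.*

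*Proof.* For $w\in\mathbb C$ and $s\in\mathbb R$, let $\psi_w(s)=(2\pi\nu^2)^{-1/2}e^{-(s-w)^2/(2\nu^2)}$. Its integral over $s$ is $1$.

Put $r=t+\sigma\xi$, draw a standard Gaussian $\zeta\in\mathbb R^d$, and set
$$w=\sum_{l\le d}(r_l+i\sigma\zeta_l)^2=\|r\|^2-\sigma^2\|\zeta\|^2+2i\sigma\langle r,\zeta\rangle .$$
The conditional law of $w$ depends only on $\|r\|$, so we can sample it. If $|\operatorname{Im}w|\le7\nu/\Gamma^2$, output a sample from the density proportional to $(\operatorname{Re}\psi_w)_+$. Otherwise output $0$. Rejection sampling is efficient because
$$\operatorname{Re}\psi_w(s)=\psi_{\operatorname{Re}w}(s)\,e^{(\operatorname{Im}w)^2/(2\nu^2)}\cos\frac{(s-\operatorname{Re}w)\operatorname{Im}w}{\nu^2}.$$

Let $\mathcal E$ be the event that $\xi_l^2+\zeta_l^2\le\Gamma^2$ for all $l$. It fails with probability at most $2e^{-\Gamma^2/2}$. On $\mathcal E$ we have $|\operatorname{Im}w|\le7\sigma\Gamma^2=7\nu/\Gamma^2$. For large $k$, the cosine is then positive whenever $|s-\operatorname{Re}w|\le\nu\Gamma$. So the output density is within $O(e^{-\Gamma^2/2})$ of $\operatorname{Re}\psi_w$ in $L^1$.

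Given $\mathcal E$, the complex variables $\xi_l+i\zeta_l$ are independent, bounded and rotation invariant. For fixed $s$, $\psi_w(s)$ is an entire function of them. The mean value property gives
$$\mathbb E[\psi_w(s)\mid\mathcal E]=\psi_{\|t\|^2}(s).$$
Averaging the $L^1$ bound completes the proof. ∎

## 6. Proof of Corollary 2

**(a)** Suppose that for some constant $c>0$ and infinitely many $k$, an estimator achieves $|\langle\hat x,x\rangle|\ge c$ with probability at least $c$. Take $\lceil k(1+\sigma^2)^2\rceil$ additional measurements. On these, average the statistic
$$\big(y_i^2-d(1+\sigma^2)\big)\big(|(A\hat x)_i|^2-d\big).$$
Conditionally on $\hat x$ (and on $x$ in the planted case), its mean is $0$ under the null law and $2d|\langle\hat x,x\rangle|^2$ under the planted law. Its variance is $O((1+\sigma^2)^2)$.

By Chebyshev's inequality, thresholding the average at $c^2$ gives a test with advantage at least $c-o(1)$. The total number of measurements is at most $k^{2-\varepsilon/2}(1+\sigma^2)^2$. Composing the test with Theorem 1 contradicts the conjecture.

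**(b)** Take $\sigma=\nu/\log^4k$. With probability $1-o(1)$, all $|(Ax)_i|$ are at most $\log k$. Apply Lemma 7 to each measurement. The total error is $o(1)$, so (a) applies.

**(c)** Take $\sigma=\nu/2$ and $e=|Ax+\sigma\xi|-|Ax|$. With probability $1-o(1)$, $\|e\|_2\le\sigma\|\xi\|_2\le\nu\sqrt m$. A vector within $1/2$ of $x$ up to phase has normalized correlation at least $1/3$ with $x$. This contradicts (a).

**(d)** Take $\sigma=\nu/10$ and a planted instance $(A_0,y)$ with signal $x_0$ in dimension $2k^2$. Append an independent standard Gaussian matrix $A'$ with $n'=n-2k^2\ge k^4$ columns.

Compare this with noiseless measurements of $x=(x_0,\sigma u)$, where $u\sim N(0,I_{n'}/n')$ is real. View $A'$ as a real $M\times n'$ matrix. Given $A'$, the vector $A'u$ is $N(0,\Sigma)$ with $\Sigma=A'A'^{\mathsf T}/n'$, and
$$\mathbb E\|\Sigma-I\|_F^2=M(M+1)/n'\to0 .$$
When $\|\Sigma-I\|_F\le1/2$, the KL divergence of $N(0,\Sigma)$ from $N(0,I)$ is at most $\|\Sigma-I\|_F^2$. So $A'u$ may be replaced by an independent standard Gaussian at total variation cost $o(1)$.

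Thus, jointly with $x_0$, the padded instance is within $o(1)$ of $(A,|Ax|)$, where $A=[A_0\ A']$. With probability $1-o(1)$ we have $\|x_{-k}\|_2\le\sigma\|u\|_2\le2\sigma$. A successful decoder then has error at most $1/5$. Its first $2k^2$ coordinates have normalized correlation at least $2/3$ with $x_0$, contradicting (a). ∎

**Two related problems.** Over $\mathbb R$, Theorem 1 gives the same $k^{2-\varepsilon}$ barrier for two other detection problems, under Conjecture U. Take $\sigma\le1$.

- Multiplying each $y_i$ by a fresh random sign gives the symmetric mixture of sparse linear regressions, $\pm(Ax)_i+\sigma\xi_i$.
- Keep row $i$ of $A$ with probability $e^{-y_i^2/(2\sigma^2)}$. Under both laws this retains a $k^{-o(1)}$ fraction of the rows. Under the null law the retained rows are standard Gaussian. Under the planted law, a row is kept with conditional probability proportional to $e^{-(Ax)_i^2/(4\sigma^2)}$, so the retained rows have law $N\big(0,\,I-xx^{\mathsf T}/(1+2\sigma^2)\big)$. This is sparse PCA with a negative spike that may tend to $-1$.

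## 7. Two complements

### Unequal parts do not help low-degree tests

**Proposition 8.** *Consider partitioned planted clique with $p$ parts and load $\eta$. Let $\mathcal L_{\le D}$ be the projection of its likelihood ratio onto polynomials of degree at most $D$, in $L^2$ of the null law. Let $g(t,D)$ count graphs on $t$ labelled vertices with no isolated vertex and at most $D$ edges. Then*
$$\|\mathcal L_{\le D}\|^2\le1+\sum_{t\ge2}g(t,D)\binom pt\Big(\frac\eta p\Big)^t,$$
*with equality for equal parts.*

*Proof.* The Fourier coefficient of an edge set is the probability that all its endpoints lie in the clique. This is zero if two endpoints share a part. Otherwise it is the product of $1/s_i$ over the parts that the edge set meets. Summing squares gives
$$\|\mathcal L_{\le D}\|^2=1+\sum_{t\ge2}g(t,D)\,e_t(1/s_1,\dots,1/s_p),$$
where $e_t$ is the elementary symmetric polynomial. Maclaurin's inequality gives $e_t\le\binom pt(\eta/p)^t$, with equality for equal parts. ∎

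So at every degree, the low-degree evidence for Conjecture U is at least as strong as that for Conjecture E.

### Designed measurements have no such barrier

For contrast with Corollary 2(d), we settle the $\ell_2/\ell_2$ case of the question in [LN] about arbitrary complex signals. The argument is a short application of the two-stage idea of [IVW].

We use the following theorem of Nakos and Song [NS]. There is a random real matrix $\Phi$ with $O((k/\varepsilon)\log(n/k))$ rows, and a decoder running in time $O((k/\varepsilon)\log^2(n/k))$. For each real $x$, the decoder recovers $x$ from $\Phi x$ with error at most $(1+\varepsilon)\|x_{-k}\|_2$, with probability at least $9/10$.

**Proposition 9.** *The same measurement, time and error bounds are achievable from phaseless measurements, for each $x\in\mathbb C^n$, up to global phase and with probability at least $4/5$.*

*Proof.* Let $z=\Phi x$ and $w=g^{\mathsf T}z$, where $g$ is an independent complex standard Gaussian. Measure $|w|$ and, for each $j$, the quantities $|z_j|$, $|z_j+w|$ and $|z_j+iw|$. These determine $z_j\bar w$.

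If $z\ne0$, then $w\neq0$ almost surely, and we obtain $\Phi(e^{i\theta}x)$ with $\theta=-\arg w$. This angle is uniform and independent of $\Phi$. If $z=0$, the same holds with a fresh uniform $\theta$.

Decode the real and imaginary parts of $x'=e^{i\theta}x$ separately. Both succeed with probability at least $4/5$. The error bound follows from
$$\|(\operatorname{Re}x')_{-k}\|_2^2+\|(\operatorname{Im}x')_{-k}\|_2^2\le\|x_{-k}\|_2^2 .\qquad∎$$

Under Conjecture U, efficient $\ell_2/\ell_2$ phase retrieval therefore needs $k^{2-o(1)}$ Gaussian measurements, while $O(k\log(n/k))$ designed measurements suffice.

## References

- [AV] G. Arpino, R. Venkataramanan. Statistical-computational tradeoffs in mixed sparse linear regression. COLT 2023.
- [BB] M. Brennan, G. Bresler. Reducibility and statistical-computational gaps from secret leakage. COLT 2020; arXiv:2005.08099.
- [BBH] M. Brennan, G. Bresler, W. Huleihel. Reducibility and computational lower bounds for problems with planted sparse structure. COLT 2018.
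- [CLM] T. Cai, X. Li, Z. Ma. Optimal rates of convergence for noisy sparse phase retrieval via thresholded Wirtinger flow. *Ann. Statist.*, 2016.
- [EM] Y. Eldar, S. Mendelson. Phase retrieval: stability and recovery guarantees. *Appl. Comput. Harmon. Anal.*, 2014.
- [FLWY] J. Fan, H. Liu, Z. Wang, Z. Yang. Curse of heterogeneity: computational barriers in sparse mixture models and phase retrieval. Preprint, 2018.
- [GKZ] D. Gamarnik, E. Kızıldağ, I. Zadik. Inference in high-dimensional linear regression via lattice basis reduction and integer relation detection. *IEEE Trans. Inf. Theory*, 2021.
- [IVW] M. Iwen, A. Viswanathan, Y. Wang. Robust sparse phase retrieval made easy. arXiv:1410.5295.
- [KM] D. Kunisky, S. Mao. Improved polynomial-time algorithms for detecting and recovering planted $\Theta(\sqrt n)$-cliques. arXiv:2609.24780.
- [LBP] M. Lou, G. Bresler, A. Pananjady. Computationally efficient reductions between some statistical models. Preprint, 2024.
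- [LN] Y. Li, V. Nakos. Sublinear-time algorithms for compressive phase retrieval. arXiv:1709.02917.
- [LV] X. Li, V. Voroninski. Sparse signal recovery from quadratic measurements via convex programming. *SIAM J. Math. Anal.*, 2013.
- [MW] Z. Ma, Y. Wu. Computational barriers in minimax submatrix detection. *Ann. Statist.*, 2015.
- [NS] V. Nakos, Z. Song. Stronger $\ell_2/\ell_2$ compressed sensing; without iterating. STOC 2019.
- [Tan] Y. S. Tan. Sparse phase retrieval via sparse PCA despite model misspecification: a simplified and extended analysis. arXiv:1712.04106.
- [VST] R. Venkataramanan, T. Sarkar, S. Tatikonda. Lossy compression via sparse linear regression: computationally efficient encoding and decoding. *IEEE Trans. Inf. Theory*, 2014.
- [XZW] M. Xu, Y. Zhang, J. Wang. Achieving optimal sample complexity for a broader class of signals in sparse phase retrieval. arXiv:2503.01335.
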